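\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{typearea}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand*{\Pd}{\mathsf{P}}
\DeclareMathOperator*{\E}{E}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cY}{\mathcal{Y}}
\newcommand{\mkG}{\mathfrak{G}}

\title{Parallel Repetition: \\ A Proof Without Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Two players, Alice and Bob, receive correlated questions and must
  answer without talking to each other.  Suppose that they have $s$
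  possible pairs of answers and that their best strategy is accepted
  with probability~$v$.  The parallel repetition theorem of Raz, in
  the form due to Holenstein, bounds the probability of winning $n$
  simultaneous copies of the game by
  $(1-(1-v)^3/6000)^{n/\log(s)}$.

  We give a short proof of this bound, with $181$ in place of $6000$.
  The usual proof lets the players embed one pair of questions into a
  conditioned copy of the repeated game.  We instead compare every
  strategy with a fixed optimal one.  By the minimax theorem, the
  difference splits into two parts.  Summed over the coordinates, one
  part is a supermartingale from left to right and the other from
  right to left, so that Azuma's argument applies to both.
\end{abstract}

\section{Introduction}

Repeating a game in parallel is the natural way to reduce the error of
a two-prover proof system \cite{BGKW88} without adding rounds.  The
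analysis is not obvious, because the answer in one copy may depend on
the questions in all the others, and the value of $n$ copies can be
larger than~$v^n$ \cite{Fortno89}.

\paragraph{Related Work}
Raz \cite{Raz98} proved that the value nevertheless decreases
exponentially.  Holenstein \cite{Holens09} simplified the proof and
obtained the explicit bound in the abstract.  Rao \cite{Rao11} improved
the exponent $3$ to $2$ for projection games, and an example of Raz
\cite{Raz11} rules out any exponent below~$2$.  Braverman and Garg
\cite{BraGar15} treat games of small value and also reprove
Holenstein's bound.  Recently, Suruga \cite{Suruga26} obtained the
bound $2^{-(1-v)^3n/(128\log(s))}$ as the zero-communication case of a
direct product theorem; see Jain \cite{Jain26} for the corresponding
cubic bound for entangled players.

These proofs of the upper bound share a plan.  One conditions on
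winning some coordinates and introduces an auxiliary variable which
makes the questions of the two players independent.  Entropy estimates
show that each player approximately knows the distribution of this
variable.  The players then agree on a sample of it, and so embed a
single game into the conditioned repeated game.  Two other routes are
known, but they do not give the theorem for all games: Dinur and
Steurer \cite{DinSte14} need projection games, and Moshkovitz
\cite{Moshko14} modifies the game before repeating it.

\paragraph{Contributions of this paper}
We prove the theorem for all games without constructing an embedding.
Our main step is Lemma~\ref{lem:split}, a statement about a single
game which we have not found in the literature.  Because of it, the
players never have to sample the auxiliary variable.  This removes the
correlated sampling lemma, the estimates on entropy and statistical
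distance which prepare its use, and the resulting error terms.  All
identities between distributions in our proof are exact.  Apart from
Jensen's inequality, the only result we use without proof is von
Neumann's minimax theorem.

The complete argument is in Sections~\ref{sec:conditioned}
to~\ref{sec:theorem}.  Section~\ref{sec:rate} shows that it also gives
Holenstein's refinement for predicates with small product covers.  We
do not consider no-signaling strategies.

Several ingredients are borrowed.  The plan of finding a hard
coordinate in every large rectangle, and then inducting over
rectangles, is Raz's \cite{Raz98}; we only phrase the induction as a
single inequality.  Conditioning on Alice's earlier and Bob's later
questions is standard in information complexity \cite{BraRao14} and is
used in \cite{Jain26,Suruga26}.  Lemma~\ref{lem:azuma} is the argument
of Hoeffding and Azuma \cite{Hoeffd63,Azuma67}, and it takes the place
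of Raz's relative entropy lemma.  The proof of Lemma~\ref{lem:split}
combines an exchange argument, as in local search \cite{BoVeZa01}, with
a shared random threshold, which is the trivial one-bit case of
correlated sampling \cite{KleTar02,Holens09}.  Finally, sums of a
forward and a backward martingale are familiar from the study of
reversible Markov processes \cite{LyoZhe88}.

\section{Notation and Basic Facts}

\subsection{Probability Distributions}

Question and answer sets are finite.  We write $X^n=(X_1,\ldots,X_n)$
and $X_{<i}=(X_1,\ldots,X_{i-1})$, and similarly $X_{\leq i}$,
$X_{>i}$, and $X_{\geq i}$.  The distribution of $X$ given $Y=y$ is
$\Pd_{X|Y=y}$.  We condition only on values of positive probability.
The logarithm $\log$ is binary and $\ln$ is natural.

\begin{fact}[Minimax theorem \cite{Neuman28}]\label{fact:minimax}
  If $\cK$ and $\cL$ are nonempty compact convex polytopes and $\Phi$
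  is bilinear, then
  $\min_{k\in\cK}\max_{\ell\in\cL}\Phi(k,\ell)=
  \max_{\ell\in\cL}\min_{k\in\cK}\Phi(k,\ell)$.
\end{fact}

\subsection{Games}

\begin{definition}
  A \emph{game} $\mkG$ consists of a distribution $\Pd_{XY}$ on
  $\cX\times\cY$ and a predicate
  $Q:\cX\times\cY\times\cA\times\cB\to\{0,1\}$.  A \emph{strategy} is
  a pair of maps $h_a:\cX\to\cA$ and $h_b:\cY\to\cB$.  The
  \emph{value} $v(\mkG)$ is the maximum of
  $\E[Q(X,Y,h_a(X),h_b(Y))]$ over all strategies.
\end{definition}

A \emph{randomized strategy} may also use private and shared coins.
Its \emph{winning function} $w:\cX\times\cY\to[0,1]$ gives the
probability $w(x,y)$ that it wins on the questions $(x,y)$.  Since a
randomized strategy is an average of deterministic ones,
$\E[w(X,Y)]\leq v(\mkG)$.

\begin{definition}
  In the \emph{repeated game} $\mkG^n$, the pairs
  $(X_1,Y_1),\ldots,(X_n,Y_n)$ are drawn independently from
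  $\Pd_{XY}$, and the players answer $A^n=h_a(X^n)$ and
  $B^n=h_b(Y^n)$.  We let $W_i$ be the event $Q(X_i,Y_i,A_i,B_i)=1$.
  The players win if $W:=W_1\land\dots\land W_n$ occurs.  A
  \emph{rectangle} is an event of the form
  $(X^n\in\cS)\land(Y^n\in\cT)$.
\end{definition}

Our goal is the following statement.

\begin{theorem}[Parallel Repetition Theorem]\label{thm:main}
  Let $\mkG$ be a game with value $v$, and let $s:=|\cA||\cB|\geq2$.
  For every $n\geq1$,
  \begin{align}\label{eq:main}
    v(\mkG^n)\leq\exp\Bigl(-\frac{(1-v)^3\,n}{180\log(s)}\Bigr)
    \leq\Bigl(1-\frac{(1-v)^3}{181}\Bigr)^{\frac{n}{\log(s)}}.
  \end{align}
\end{theorem}

This contains the bound of \cite{Holens09}.  For $s=1$ the exponent is
undefined, but then the players have no choice and $v(\mkG^n)=v^n$.

\section{Proof Sketch}

The main task is to show that, conditioned on a rectangle $R$ which is
not too unlikely, some coordinate is won with probability not much
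larger than~$v$.  Winning that coordinate cuts $R$ into at most $s$
rectangles for $\mkG^{n-1}$, and an induction finishes the proof.

\paragraph{Strategies Chosen From Two Sides}
Let $Z_i:=(X_{<i},Y_{>i})$.  Given $R$ and $Z_i=z$, the answers in
coordinate $i$ are those of an ordinary randomized strategy for $\mkG$,
with some winning function $w_{i,z}$.  We therefore have to bound
\begin{align*}
  \sum_{i=1}^n w_{i,Z_i}(X_i,Y_i)
\end{align*}
conditioned on~$R$.  If $Z_i$ depended on earlier coordinates only,
this would be a sequential repetition.  Subtracting $v$ from every term
would give a supermartingale, and conditioning on $R$ could raise its
expectation by only $O(\sqrt{n\ln(1/\Pr[R])})$.  The difficulty is that
$Z_i$ contains Alice's past and Bob's future.

\paragraph{Splitting a Strategy}
Let $w^*$ be the winning function of an optimal strategy.  We show that
every winning function has the form $w^*+\alpha+\beta$, where $\alpha$
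has nonpositive mean for each question of Alice, and $\beta$ has
nonpositive mean for each question of Bob.  This gives three sums.  The
terms $w^*$ are independent.  The terms $\beta$ form a supermartingale
if we reveal $Y^n$ first and then $X_1,\ldots,X_n$.  The terms $\alpha$
form one if we reveal $X^n$ first and then $Y_n,\ldots,Y_1$.  So the
argument for sequential repetition applies to each sum separately.

\section{Conditioned Supermartingales}\label{sec:conditioned}

We begin with the standard estimate just mentioned.

\begin{lemma}\label{lem:azuma}
  Let $U_1,\ldots,U_n$ take values in $[-1,1]$ and satisfy
  $\E[U_i\mid U_{<i}]\leq0$ for all~$i$.  Then every event $R$ of
  positive probability satisfies
  \begin{align*}
    \E[U_1+\dots+U_n\mid R]\leq\sqrt{2n\ln(1/\Pr[R])}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $m$ be the left hand side.  We may assume $m>0$, and set
  $\lambda:=m/n$.  By convexity,
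  $e^{\lambda u}\leq\cosh\lambda+u\sinh\lambda$ for $u\in[-1,1]$, and
  so $\E[e^{\lambda U_i}\mid U_{<i}]\leq\cosh\lambda\leq
  e^{\lambda^2/2}$.  Together with Jensen's inequality this gives
  \begin{align*}
    \Pr[R]\,e^{\lambda m}
    \leq\Pr[R]\,\E\bigl[e^{\lambda\sum_iU_i}\bigm|R\bigr]
    \leq\E\bigl[e^{\lambda\sum_iU_i}\bigr]
    \leq e^{n\lambda^2/2}.
  \end{align*}
  Hence $\Pr[R]\leq e^{-m^2/(2n)}$.
\end{proof}

\section{Comparison with an Optimal Strategy}

From now on, fix a game $\mkG$ with value $v$ and an optimal strategy
for it.  Let $w^*$ be its winning function, so that $\E[w^*(X,Y)]=v$.

\begin{lemma}\label{lem:split}
  Let $w$ be the winning function of a randomized strategy for~$\mkG$.
  Then $w=w^*+\alpha+\beta$ for some functions
  $\alpha,\beta:\cX\times\cY\to[-1,1]$ with
  \begin{align}\label{eq:split}
    \E[\alpha(X,Y)\mid X]\leq0
    \qquad\text{and}\qquad
    \E[\beta(X,Y)\mid Y]\leq0.
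  \end{align}
\end{lemma}

Averaging over $(X,Y)$ gives back $\E[w]\leq v$.  The lemma says more
because optimality does: the players cannot gain even by switching to
the other strategy on only some of their questions.

\begin{proof}
  Let $\cK$ be the polytope of pairs of functions
  $\alpha,\beta:\cX\times\cY\to[-1,1]$ with $\alpha+\beta=w-w^*$; it
  contains $(w,-w^*)$.  Let $\cL$ be the polytope of pairs of functions
  $f:\cX\to[0,1]$ and $g:\cY\to[0,1]$, and put
  \begin{align*}
    \Phi:=\E[f(X)\alpha(X,Y)+g(Y)\beta(X,Y)].
  \end{align*}
  It suffices to find $(\alpha,\beta)\in\cK$ such that $\Phi\leq0$ for
  all $(f,g)\in\cL$: taking one of $f,g$ to be the indicator of a
  question and the other to be zero then gives~\eqref{eq:split}.  By
  Fact~\ref{fact:minimax}, we may choose $(\alpha,\beta)$ after seeing
  $(f,g)$.

  Given $(f,g)$, set $(\alpha,\beta):=(w,-w^*)$ at the points $(x,y)$
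  with $f(x)\leq g(y)$, and $(\alpha,\beta):=(-w^*,w)$ at all others.
  Then
  \begin{align*}
    \Phi=\E[\min(f,g)\,w-\max(f,g)\,w^*].
  \end{align*}
  Now let the players share a uniform $\rho\in[0,1]$.  Alice follows
  the given strategy if $\rho<f(x)$, and the optimal one otherwise.
  Bob does the same with $g(y)$.  Both follow the given strategy with
  probability $\min(f,g)$, and both follow the optimal one with
  probability $1-\max(f,g)$.  They win with probability at most $v$, so
  \begin{align*}
    v\geq\E\bigl[\min(f,g)\,w+(1-\max(f,g))\,w^*\bigr]=v+\Phi.
    &\qedhere
  \end{align*}
\end{proof}

\section{Games on Rectangles}

The two lemmas together produce a hard coordinate in every large
rectangle.

\begin{lemma}\label{lem:rectangle}
  Let $n\geq1$.  For every strategy $(h_a,h_b)$ for $\mkG^n$ and every
  rectangle $R$ of positive probability, there is an index $i$ with
  \begin{align*}
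    \Pr[W_i\mid R]\leq v+3\sqrt{\frac{2\ln(1/\Pr[R])}{n}}.
  \end{align*}
\end{lemma}
\begin{proof}
  Write $R=(X^n\in\cS)\land(Y^n\in\cT)$ and $Z_i:=(X_{<i},Y_{>i})$.
  For an index $i$ and a value $z=(x_{<i},y_{>i})$ of $Z_i$, let
  $w_{i,z}$ be the winning function of the following randomized
  strategy for~$\mkG$, in which the players use independent coins.
  \begin{itemize}
  \item On question $x_i$, Alice draws $x_{>i}$ from
    $\prod_{j>i}\Pd_{X|Y=y_j}$ conditioned on $x^n\in\cS$, and answers
    with coordinate $i$ of $h_a(x^n)$.
  \item On question $y_i$, Bob draws $y_{<i}$ from
    $\prod_{j<i}\Pd_{Y|X=x_j}$ conditioned on $y^n\in\cT$, and answers
    with coordinate $i$ of $h_b(y^n)$.
  \end{itemize}
  A player whose condition has probability zero answers arbitrarily.

  Given $(Z_i,X_i,Y_i)$, the remaining questions $X_{>i}$ and $Y_{<i}$
  are independent and have the two product distributions above.  The
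  event $R$ places one condition on each of them.  So, given $R$ as
  well, they are distributed exactly as the players draw them, and
  \begin{align}\label{eq:exact}
    \Pr[W_i\mid R]=\E[w_{i,Z_i}(X_i,Y_i)\mid R].
  \end{align}

  Use Lemma~\ref{lem:split} to write
  $w_{i,z}=w^*+\alpha_{i,z}+\beta_{i,z}$ for every $i$ and $z$, and set
  \begin{align*}
    C_i:=w^*(X_i,Y_i)-v,\qquad
    U_i:=\alpha_{i,Z_i}(X_i,Y_i),\qquad
    V_i:=\beta_{i,Z_i}(X_i,Y_i).
  \end{align*}
  These are functions of $(X_{\leq i},Y_{\geq i})$ with values in
  $[-1,1]$.  Under the original distribution, not conditioned on $R$,
  they have the following properties.
  \begin{enumerate}
  \item The $C_i$ are independent and have mean zero.
  \item Fixing $(X_{<i},Y^n)$ determines $V_{<i}$, $Z_i$, and
    $Y_i=y$, and leaves $X_i$ distributed as $\Pd_{X|Y=y}$.  Thus
    $\E[V_i\mid V_{<i}]\leq0$ by~\eqref{eq:split}.
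  \item Fixing $(X^n,Y_{>i})$ determines $U_{>i}$, $Z_i$, and
    $X_i=x$, and leaves $Y_i$ distributed as $\Pd_{Y|X=x}$.  Thus
    $\E[U_i\mid U_{>i}]\leq0$ by~\eqref{eq:split}.
  \end{enumerate}
  Hence Lemma~\ref{lem:azuma} applies to $(C_1,\ldots,C_n)$, to
  $(V_1,\ldots,V_n)$, and to $(U_n,\ldots,U_1)$.
  With~\eqref{eq:exact} we get
  \begin{align*}
    \sum_{i=1}^n\bigl(\Pr[W_i\mid R]-v\bigr)
    =\E\Bigl[\sum_{i=1}^n(C_i+U_i+V_i)\Bigm|R\Bigr]
    \leq3\sqrt{2n\ln(1/\Pr[R])},
  \end{align*}
  and some term on the left is at most the average.
\end{proof}

\section{Parallel Repetition Theorem}\label{sec:theorem}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
  We may assume $\eps:=1-v>0$.  Set $\kappa:=\eps^2/72$ and
  $\gamma:=2\eps/(5\log(s))$.  Then $0<\gamma<1$.  Since
  $\ln2+\frac1{72}+\frac12<\frac54$ and $\log(s)\geq1$, we have
  $\gamma(\ln(s)+\kappa+\eps/2)\leq\eps/2$, which is the same as
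  \begin{align}\label{eq:gamma}
    s^{\gamma}e^{-(1-\gamma)\eps/2}\leq e^{-\gamma\kappa}.
  \end{align}
  We prove by induction on $n\geq0$ that every strategy for $\mkG^n$
  and every rectangle $R$ satisfy
  \begin{align}\label{eq:induction}
    \Pr[R\land W]\leq e^{-\gamma\kappa n}\Pr[R]^{1-\gamma}.
  \end{align}

  If $\Pr[R]\leq e^{-\kappa n}$, the right hand side is at least
  $\Pr[R]$ and we are done.  This includes the case $n=0$.  Otherwise,
  Lemma~\ref{lem:rectangle} gives an index $i$ with
  \begin{align}\label{eq:hard}
    \Pr[W_i\mid R]\leq v+3\sqrt{2\kappa}=1-\eps/2\leq e^{-\eps/2}.
  \end{align}
  Condition on $(X_i,Y_i)=(x,y)$.  In the other coordinates the players
  now play $\mkG^{n-1}$, and $R\land(A_i=a)\land(B_i=b)$ is a rectangle
  of that game for each $(a,b)$.  So $R\land W_i$ is a disjoint union
  of $s$ rectangles, some of them possibly empty.  Call their
  conditional probabilities $p_1(x,y),\ldots,p_s(x,y)$, so that
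  $\E[\sum_kp_k(X,Y)]=\Pr[R\land W_i]$.  We apply the induction
  hypothesis to each of these rectangles, then Jensen's inequality to
  the concave function $t^{1-\gamma}$ (averaging over $(X,Y)$ and a
  uniform~$k$), and finally \eqref{eq:hard} and~\eqref{eq:gamma}:
  \begin{align*}
    \Pr[R\land W]
    &\leq e^{-\gamma\kappa(n-1)}
      \E\Bigl[\sum_{k=1}^sp_k(X,Y)^{1-\gamma}\Bigr]\\
    &\leq e^{-\gamma\kappa(n-1)}\,s^{\gamma}\Pr[R\land W_i]^{1-\gamma}
    \leq e^{-\gamma\kappa n}\Pr[R]^{1-\gamma}.
  \end{align*}
  This proves~\eqref{eq:induction}.

  Taking for $R$ the whole space gives the first inequality
  in~\eqref{eq:main}, as $\gamma\kappa=\eps^3/(180\log(s))$.  The
  second follows from
  $e^{-\eps^3/180}\leq(1+\eps^3/180)^{-1}\leq1-\eps^3/181$.
\end{proof}

\section{Improving the Rate}\label{sec:rate}

The number of answers entered only when we cut $R\land W_i$ into
rectangles.  We can therefore replace it by the size of an exact
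fractional product cover of the predicate.  With larger constants, this
refinement is due to Holenstein \cite{Holens09}, who builds on
\cite{PaRaWi97}.

\begin{theorem}
  Let $\mkG$ be a game with value $v$.  Suppose that for all $(x,y)$
  there are functions $\varphi_{xyk}:\cA\to[0,1]$ and
  $\psi_{xyk}:\cB\to[0,1]$, $1\leq k\leq s$, with
  \begin{align*}
    Q(x,y,a,b)=\sum_{k=1}^s\varphi_{xyk}(a)\,\psi_{xyk}(b)
    \qquad\text{for all $a$ and $b$.}
  \end{align*}
  If $s\geq2$, then \eqref{eq:main} holds with this~$s$.  If $s=1$,
  then $v(\mkG^n)\leq\exp(-(1-v)^2n/144)$.
\end{theorem}
\begin{proof}
  We allow rectangles with weights $F:\cX^n\to[0,1]$ and
  $G:\cY^n\to[0,1]$: given the questions, the event $R$ is decided by a
  fresh coin and occurs with probability $F(X^n)G(Y^n)$.
  Lemma~\ref{lem:rectangle} still holds.  In its proof, the players
  reweight their distributions by $F$ and $G$ instead of conditioning
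  on $\cS$ and $\cT$, and Lemma~\ref{lem:azuma} applies to any event.

  In the proof of~\eqref{eq:induction}, given $(X_i,Y_i)=(x,y)$, we use
  the $s$ rectangles with weights $F(X^n)\varphi_{xyk}(A_i)$ and
  $G(Y^n)\psi_{xyk}(B_i)$.  For every value of the questions, their
  probabilities add up to that of $R\land W_i$, which is all that the
  induction step uses.  This settles the case $s\geq2$.  For $s=1$,
  inequality~\eqref{eq:gamma} holds with $\gamma:=\frac12$, and then
  $\gamma\kappa=\eps^2/144$.
\end{proof}

\end{document}
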